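\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\ga}{\Gamma}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Link}{Lk}
\DeclareMathOperator{\Star}{St}

\begin{document}
\title{Geodesic growth in right-angled and triangle-free Coxeter groups: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Antol\'{\i}n and Ciobanu proved that the geodesic growth of a right-angled Coxeter group based on a link-regular graph is determined by the $f$-polynomial and the link sizes of the graph. We obtain this from a three-term recurrence, by counting the geodesics whose descent set contains a given clique. A similar count proves their theorem on triangle-free even Coxeter groups, with an explicit formula and without the evenness hypothesis.
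\end{abstract}

\section{Introduction}

Given a group with a finite generating set, one may count the elements of each length, or the shortest words that represent them. The first count is the \textit{spherical growth} of the group and the second is its \textit{geodesic growth}. For a Coxeter group with its standard generators both generating series are rational \cite{BB}. In the right-angled case the spherical series depends only on the number of cliques of each size in the defining graph. The geodesic series is more delicate, and varies even among trees with the same number of vertices \cite{CK}.

Loeffler, Meier and Worthington \cite{LMW} asked whether distinct right-angled Artin groups can share a geodesic growth series. Antol\'{\i}n and Ciobanu showed that they can, as a consequence of their main theorem \cite[Theorem 3.7]{AC}:

\medskip

{\it The geodesic growth of a right-angled Coxeter group based on a link-regular graph is determined by the $f$-polynomial of the graph and the sizes of the links of its cliques.}

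\medskip

Their proof sorts geodesics by their descent sets, which are cliques and form the states of an automaton. Its main step \cite[Lemma 3.4]{AC} is an induction showing that the number of transitions from a clique to cliques of a given size depends only on the two sizes. The shortest proof we know of is due to Athreya and Prasad \cite[Section 4]{AP}, who follow the same plan and compute the transition numbers by inclusion and exclusion. Marjanski, Solon, Zheng and Zopff \cite{MSZZ} extended the original argument to graph products of finite cyclic groups. Another route, through geodesics with a prescribed suffix, is sketched in \cite[Remark 5.4]{AC}, and is carried out in \cite{AF} for graphs without $4$-cliques.

The proof in Section \ref{MT} has no need of the transition numbers. We count the geodesics whose descent set \textit{contains} a given clique, instead of being equal to it. Removing the last letter then relates a clique only to itself and to the cliques with one vertex more or one vertex less. The coefficients of the resulting recurrence are read directly from the definition of link-regularity. Counting by containment of descent sets is the classical way to compute spherical growth (see \cite[Section 7.1]{BB}); here it is applied to words instead of group elements.

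Since the recurrence has three terms, the geodesic growth series is a finite continued fraction. We record this in Section \ref{formula}, and deduce that the theorem has a converse.

The second main result of Antol\'{\i}n and Ciobanu \cite[Theorem 6.15]{AC} concerns even Coxeter groups. Its proof uses the rigid chains of forbidden words of Grigorchuk and Nagnibeda \cite{GN}, together with a description of the geodesics in the centralizers of generators. In Section \ref{trianglefree} we replace both by one lemma on dihedral cosets and three linear equations. The parity of the labels plays no role, and Theorem \ref{thm:tf} gives a formula that implies the following:

\medskip

{\it The geodesic growth of any triangle-free, star-regular Coxeter system $(G,S)$ is determined by $|S|$ and the labelled star of a vertex.}

\medskip

This settles the triangle-free case of a question at the end of \cite[Section 6]{AC}. The proofs of the two theorems use no result of \cite{AC}. They rest on two textbook facts, stated as Propositions \ref{prop:tits} and \ref{prop:coset}.

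\section{Definitions and notation}

Let $\ga$ be a finite simplicial graph with vertex set $S$, in which each edge $e=\{s,t\}$ has an integer label $m_e\geq 2$. The associated \textit{Coxeter system} $(G,S)$ is given by
$$G=\langle S \mid s^2=1 \text{ for } s\in S,\ (st)^{m_e}=1 \text{ for each edge } e=\{s,t\}\rangle.$$
If $e$ is a pair of distinct non-adjacent vertices we put $m_e=\infty$. The system is \textit{even} if all edge labels are even. If they all equal $2$, then $G$ is the \textit{right-angled Coxeter group} (racg) based on $\ga$. Omitting the relations $s^2=1$, and letting adjacent vertices commute, gives the \textit{right-angled Artin group} (raag) based on $\ga$, which we generate by $S\cup S^{-1}$.

A \textit{clique} is a set of pairwise adjacent vertices, possibly empty. The \textit{$f$-polynomial} of $\ga$ is $f(x)=\sum_k c_kx^k$, where $c_k$ is the number of cliques of size $k$. The \textit{link} $\Link(\sigma)$ of a clique $\sigma$ is the set of vertices $s\notin\sigma$ such that $\sigma\cup\{s\}$ is a clique, and its \textit{star} is $\Star(\sigma)=\sigma\cup\Link(\sigma)$. Thus $\Link(\emptyset)=S$. We write $\Link(s)$ for $\Link(\{s\})$.

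We denote by $|g|$ the word length of $g\in G$, and by $|w|$ the number of letters of a word $w$. A word is a \textit{geodesic} if no shorter word represents the same element. The \textit{geodesic growth series} is
$$\G(z)=\sum_{w\text{ geodesic}}z^{|w|}.$$
More generally, the \textit{series} of a set of words is the sum of $z^{|w|}$ over that set.

\begin{Def}
The \textit{descent set} of $g\in G$ is $D(g)=\{s\in S: |gs|<|g|\}$. For a geodesic $w$ representing $g$ we put $D(w)=D(g)$.
\end{Def}

All the relators have even length, so $|gs|=|g|\pm1$. Hence
\begin{equation}\label{eq:extend}
ws \text{ is geodesic if and only if } w \text{ is geodesic and } s\notin D(w).
\end{equation}

\section{Main Theorem}\label{MT}

In this section $G$ is the racg based on $\ga$. We recall the right-angled case of Tits' solution of the word problem.

\begin{Prop}[\cite{Tits}; see {\cite[Theorem 3.3.1]{BB}}]\label{prop:tits}
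A word fails to be geodesic if and only if two equal letters can be made consecutive by repeatedly swapping consecutive letters that are adjacent in $\ga$.
\end{Prop}

Only letters of $\Link(t)$ can be swapped with $t$. So the non-geodesic words are those with a subword $tut$, where $t\in S$ and $u$ is a word over $\Link(t)$. By \eqref{eq:extend}, a geodesic $w$ therefore has $t\in D(w)$ exactly when some occurrence of $t$ in $w$ is followed only by letters of $\Link(t)$. This gives the familiar rule
\begin{equation}\label{eq:rule}
D(ws)=\{s\}\cup\big(D(w)\cap\Link(s)\big)\qquad\text{whenever $ws$ is geodesic.}
\end{equation}

\begin{Def}
The graph $\ga$ is \textit{link-regular} if all cliques of size $k$ have links of the same size $\ell_k$, for each $k$. We call $\ell_0,\dots,\ell_d$ the \textit{link numbers} of $\ga$, where $d$ is the largest size of a clique. Note that $\ell_0=|S|$, and that $\ell_k=0$ if and only if $k=d$.
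\end{Def}

\begin{Thm}\label{thm:main}
The geodesic growth of the racg based on a link-regular graph depends only on the link numbers. More precisely, there are $N_0(r)$ geodesics of length $r$, where the integers $N_k(r)$, $0\leq k\leq d$, are defined by $N_0(0)=1$, $N_k(0)=0$ for $k>0$, and
\begin{equation}\label{eq:rec}
N_k(r+1)=k\big(N_{k-1}(r)-N_k(r)\big)+\ell_k\big(N_k(r)-N_{k+1}(r)\big),
\end{equation}
with $N_{-1}=N_{d+1}=0$.
\end{Thm}

\begin{proof}
For a clique $\sigma$, let $N_\sigma(r)$ be the number of geodesics of length $r$ whose descent set contains $\sigma$. Then $N_\emptyset(r)$ counts all geodesics of length $r$.

By \eqref{eq:extend} and \eqref{eq:rule}, the word $ws$ is a geodesic with $\sigma\subseteq D(ws)$ if and only if $w$ is a geodesic and
$$s\in\Star(\sigma),\qquad \sigma\setminus\{s\}\subseteq D(w),\qquad s\notin D(w).$$
Fix $s\in\Star(\sigma)$. The second condition holds for $N_{\sigma\setminus\{s\}}(r)$ geodesics $w$ of length $r$, and $N_{\sigma\cup\{s\}}(r)$ of these violate the third. Hence
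\begin{equation}\label{eq:key}
N_\sigma(r+1)=\sum_{s\in\Star(\sigma)}\big(N_{\sigma\setminus\{s\}}(r)-N_{\sigma\cup\{s\}}(r)\big).
\end{equation}

It follows by induction on $r$ that $N_\sigma(r)=N_{|\sigma|}(r)$ for all cliques $\sigma$. Indeed, this holds for $r=0$ because the empty word has no descents. Suppose it holds for $r$, and let $|\sigma|=k$. In \eqref{eq:key}, each of the $k$ vertices of $\sigma$ contributes $N_{k-1}(r)-N_k(r)$, and each of the $\ell_k$ vertices of $\Link(\sigma)$ contributes $N_k(r)-N_{k+1}(r)$. The total is $N_k(r+1)$.
\end{proof}

As $\ell_0$ is the linear coefficient of the $f$-polynomial, this proves \cite[Theorem 3.7]{AC}. The next statement contains Corollaries 3.8 and 3.10 of \cite{AC}, in the form given in \cite[Theorem 1]{AP}. We deduce it as those authors do.

\begin{Cor}\label{cor:same}
Let $\ga_1$ and $\ga_2$ be link-regular graphs with the same $f$-polynomial. Then the racg's based on $\ga_1$ and $\ga_2$ have the same geodesic growth, and so do the raag's.
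\end{Cor}

\begin{proof}
Counting the pairs $(\sigma,s)$ with $|\sigma|=k$ and $s\in\Link(\sigma)$ gives $\ell_kc_k=(k+1)c_{k+1}$. So the $f$-polynomial and the link numbers determine each other, and Theorem \ref{thm:main} applies to the racg's.

The \textit{double} of $\ga$ has vertex set $S\times\{1,2\}$, with $(s,i)$ adjacent to $(t,j)$ when $s$ is adjacent to $t$. By \cite[Lemma 2]{DS}, the raag based on $\ga$ and the racg based on its double have isomorphic undirected Cayley graphs, and hence the same geodesic growth. A clique of the double projects injectively to a clique $\sigma$ of $\ga$, and its link is $\Link(\sigma)\times\{1,2\}$. So the double has link numbers $2\ell_0,\dots,2\ell_d$, and Theorem \ref{thm:main} applies again.
\end{proof}

\section{Geodesic growth formula for racg's based on link-regular graphs}\label{formula}

Formulas for $\G(z)$ were found for $d\leq2$ in \cite[Theorem 5.1]{AC}, for $d\leq 3$ in \cite{AF}, and for all $d$ in \cite[Theorem 6.4]{MSZZ}, where the coefficients are nested alternating sums. The standard passage from a three-term recurrence to a continued fraction (compare \cite{Flajolet}) gives a more compact expression.

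\begin{Thm}\label{thm:cf}
The racg based on a link-regular graph with link numbers $\ell_0,\dots,\ell_d$ has geodesic growth series
$$\G(z)=\cfrac{1}{1-\ell_0z+\cfrac{\ell_0z^2}{1+(1-\ell_1)z+\cfrac{2\ell_1z^2}{\ddots+\cfrac{d\,\ell_{d-1}z^2}{1+dz}}}}\,.$$
That is, $\G=R_0$, where $R_{d+1}=0$ and
\begin{equation}\label{eq:R}
1/R_k=1+(k-\ell_k)z+(k+1)\ell_kz^2R_{k+1}\qquad(0\leq k\leq d).
\end{equation}
\end{Thm}

\begin{proof}
Put $F_k=\sum_rN_k(r)z^r$. By \eqref{eq:rec},
$$\big(1+(k-\ell_k)z\big)F_k+\ell_kzF_{k+1}=
\begin{cases}kzF_{k-1}&\text{if }1\leq k\leq d,\\ 1&\text{if }k=0.\end{cases}$$
If $F_{k+1}=(k+1)zR_{k+1}F_k$, as is the case for $k=d$, then the left-hand side equals $F_k/R_k$. Descending induction therefore gives $F_k=kzR_kF_{k-1}$ for $k=d,\dots,1$, and finally $F_0=R_0$.
\end{proof}

In \cite[Section 4]{AC} it is asked whether two racg's with equal geodesic growth can differ in spherical growth. For link-regular graphs they cannot.

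\begin{Cor}
For two racg's based on link-regular graphs, the following are equivalent:
\begin{enumerate}
\item[\normalfont{(i)}] the groups have the same geodesic growth;
\item[\normalfont{(ii)}] the graphs have the same $f$-polynomial;
\item[\normalfont{(iii)}] the groups have the same spherical growth.
\end{enumerate}
\end{Cor}

\begin{proof}
The spherical growth series is $\sum_{g\in G}z^{|g|}=1/f\big(-z/(1+z)\big)$ by \cite[Proposition 17.4.2]{Davis}, so (ii) and (iii) are equivalent. By Corollary \ref{cor:same}, (ii) implies (i). Conversely, \eqref{eq:R} shows that $R_k$ determines $\ell_k$, and also determines $R_{k+1}$ unless $\ell_k=0$. Starting from $R_0=\G$ we recover all the link numbers, and hence $f$.
\end{proof}

\section{Geodesic growth of triangle-free Coxeter groups}\label{trianglefree}

We now allow arbitrary labels. The standard facts about parabolic subgroups of rank two that we need are the following; see \cite[Propositions 1.1.1, 2.4.1 and 2.4.4]{BB}.

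\begin{Prop}\label{prop:coset}
Let $(G,S)$ be a Coxeter system and let $e$ be a pair of distinct generators. The subgroup $\langle e\rangle$ is dihedral of order $2m_e$, and its elements have the same length with respect to $e$ as with respect to $S$. Each coset $g\langle e\rangle$ has a unique shortest element $g_0$, and $|g_0x|=|g_0|+|x|$ for all $x\in\langle e\rangle$.
\end{Prop}

We call $h_e(g)=|g|-|g_0|$ the \textit{$e$-height} of $g$, and of any geodesic representing $g$. Multiplying $g$ on the right by a letter of $e$ changes its length and its $e$-height by the same amount. In a dihedral group the identity has no descent, the longest element (if there is one) has two, and every other element has one. Hence $0\leq h_e(g)\leq m_e$ and
\begin{equation}\label{eq:height}
|D(g)\cap e|=\begin{cases}0&\text{if }h_e(g)=0,\\ 1&\text{if }0<h_e(g)<m_e,\\ 2&\text{if }h_e(g)=m_e.\end{cases}
\end{equation}
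The last case cannot occur when $m_e=\infty$, so $D(g)$ is always a clique.

For the rest of the section $\ga$ is \textit{triangle-free}, that is, it has no clique of size $3$. For an edge $e$, let $H_{e,k}$ be the series of the geodesics of $e$-height $k$.

\begin{Lem}\label{lem:climb}
For every edge $e$ and $1\leq k\leq m_e$ we have $H_{e,k}=z^{k-1}H_{e,1}$.
\end{Lem}

\begin{proof}
Let $w$ be a geodesic of $e$-height $k\geq2$, representing $g$. We claim that its last letter $v$ lies in $e$. By \eqref{eq:height} we can write $e=\{s,t\}$ with $s\in D(g)$. Since $h_e(gs)=k-1>0$ and $s\notin D(gs)$, we get $t\in D(gs)$. Suppose that $v\notin e$. Both $s$ and $v$ are descents of $g$, so $e'=\{s,v\}$ is an edge and $h_{e'}(g)=m_{e'}\geq2$. The same reasoning, applied to $e'$, gives $v\in D(gs)$. As $D(gs)$ is a clique, $v$ is adjacent to $t$. Then $\{s,t,v\}$ is a triangle, and this contradiction proves the claim.

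Thus $w$ is obtained by appending a letter of $e$ to a geodesic of $e$-height $k-1$. Conversely, as $0<k-1<m_e$, each geodesic of $e$-height $k-1$ extends by exactly one letter of $e$, by \eqref{eq:extend} and \eqref{eq:height}, and the result has $e$-height $k$. So $H_{e,k}=zH_{e,k-1}$.
\end{proof}

The graph $\ga$ is \textit{star-regular} if the stars of its vertices span isomorphic labelled subgraphs. In the absence of triangles, this says that for each $m$ every vertex meets the same number $a_m$ of edges labelled $m$. The numbers $a_m$ and the isomorphism class of the star determine each other. Put
$$q_m(z)=1+z+\dots+z^{m-2}+2z^{m-1},\qquad \Theta(z)=\sum_{m\geq2}\frac{a_mz^{m-1}}{q_m(z)}.$$

\begin{Thm}\label{thm:tf}
Let $(G,S)$ be a triangle-free, star-regular Coxeter system, and let $n=|S|$. Then
$$\G(z)=\frac{1+z-\Theta(z)}{1+z-\Theta(z)-nz\big(1-\Theta(z)\big)}.$$
In particular, the geodesic growth is determined by $|S|$ and the labelled star of a vertex.
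\end{Thm}

\begin{proof}
Let $P_s$ be the series of the geodesics having $s$ as a descent, and let
$$P=\sum_{s\in S}P_s=\sum_{w\text{ geodesic}}|D(w)|\,z^{|w|}.$$
By \eqref{eq:extend}, a geodesic $w$ extends by exactly $n-|D(w)|$ letters. Hence
\begin{equation}\label{eq:one}
\G-1=z(n\G-P).
\end{equation}
The descent set of a non-empty geodesic is a non-empty clique, so it is a vertex or an edge. By \eqref{eq:height}, it is the edge $e$ exactly when the $e$-height is $m_e$. Using Lemma \ref{lem:climb} we obtain
\begin{equation}\label{eq:two}
P=\G-1+\sum_{\text{edges }e}z^{m_e-1}H_{e,1}.
\end{equation}
For an edge $e=\{s,t\}$ labelled $m$, \eqref{eq:height} and Lemma \ref{lem:climb} also give
\begin{equation}\label{eq:three}
P_s+P_t=H_{e,1}+\dots+H_{e,m-1}+2H_{e,m}=q_mH_{e,1}.
\end{equation}

Add up \eqref{eq:three} over the edges labelled $m$. By star-regularity the left-hand side becomes $a_mP$, so the series $H_{e,1}$ of these edges sum to $a_mP/q_m$. Then \eqref{eq:two} reads $(1-\Theta)P=\G-1$. Multiplying \eqref{eq:one} by $1-\Theta$ now yields
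$$(1+z-\Theta)(\G-1)=nz(1-\Theta)\,\G,$$
which is the stated formula.
\end{proof}

Restricting to even labels gives \cite[Theorem 6.15]{AC}.

\begin{Rem}
For an $l$-regular graph with all labels $2$ we have $\Theta=lz/(1+2z)$, and so
$$\G(z)=\frac{1+(3-l)z+2z^2}{1+(3-l-n)z+(2-2n+nl)z^2}.$$
This is the formula of \cite[Theorem 5.1]{AC}, and it agrees with Theorem \ref{thm:cf}.
\end{Rem}

\begin{Ex}
Label every edge of an octagon, and of a disjoint union of two squares, by $3$. The first graph defines a cocompact reflection group of the hyperbolic plane and the second a non-trivial free product, so the groups are not isomorphic. Both have $n=8$ and $\Theta=2z^2/(1+z+2z^2)$, and therefore both have geodesic growth series
$$\frac{1+2z+z^2+2z^3}{1-6z-7z^2+2z^3}.$$
\end{Ex}

The question in \cite[Section 6]{AC} is posed for all star-regular Coxeter systems. Lemma \ref{lem:climb} and equation \eqref{eq:two} both use the absence of triangles, and we do not settle the general case here.

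\end{document}
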